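\documentclass{article}
\usepackage[margin=1in,footskip=0.25in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\UT}{\mathsf{T}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\VSTAT}{\mathsf{VSTAT}}
\newcommand{\LSTAT}{\mathsf{LSTAT}}
\newcommand{\SPEC}{\mathsf{SPEC}}
\newcommand{\SDA}{\mathsf{SDA}}
\newcommand{\COST}{\mathsf{COST}}

\title{A Statistical Query Model Characterized by Statistical Dimension}
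\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Statistical Query (SQ) model predicts the wrong computational threshold for Tensor PCA. Dudeja and Hsu, who showed this, asked for a general, parameter-free modification of the model in which the statistical dimension criterion is necessary as well as sufficient for hardness. We give such a model. A query is any statistic of the $n$ samples that can be computed in one pass by updating a state vector linearly. The oracle returns its expectation with an adversarial error of one standard deviation, and charges the dimension of the state. Ordinary statistical queries have dimension two. For every testing problem with bounded likelihood ratios, and every Gaussian mean testing problem with bounded means, we prove that the cost in this model is polynomially equivalent to the statistical dimension, up to a factor $n^{\epsilon}$ in the sample size. The lower bound shows that these queries, whose degree may be as large as $n$, are no stronger than low-degree polynomials. The upper bound shows that whenever the statistical dimension is small, a single spectral test on a matrix-valued sample mean succeeds. For order-$k$ Tensor PCA the model has threshold $d^{k/2}$, up to logarithmic factors, for both testing and estimation and for every symmetry pattern of the signal.
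\end{abstract}

\section{Introduction}

In the Tensor PCA problem of Richard and Montanari \cite{RM}, we observe $n$ independent tensors $\bm T_{1:n} \in \bigotimes^k \R^d$, $k \geq 2$. Their entries are independent Gaussians of variance one, and their common mean $\bm V$ satisfies one of the hypotheses
\begin{align*}
\text{null: } \bm V = \bm 0, \qquad\qquad \text{alternative: } \bm V = \bm v_{\pi(1)} \otimes \bm v_{\pi(2)} \otimes \dotsb \otimes \bm v_{\pi(k)}.
\end{align*}
Here $\bm v_1, \dotsc, \bm v_K$ are unknown unit vectors, and the known surjection $\pi : [k] \to [K]$ records the symmetries of the signal. The testing problem is to decide which hypothesis holds. The estimation problem is to output a tensor within Euclidean distance $1/4$ of $\bm V$ under the alternative. Both can be solved with $n \asymp d$ samples. The known polynomial-time algorithms need $n$ of order $d^{k/2}$, whatever $\pi$ is \cite{RM,HSS}, and this is conjectured to be optimal.

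The Statistical Query (SQ) model \cite{Kearns,FGRVX} is one of the main tools for predicting such thresholds. An SQ algorithm submits a function $q$ of one sample, with values in $[0,1]$. The $\VSTAT(n)$ oracle returns $p = \E q$ with an adversarial error of at most $\max(1/n, \sqrt{p(1-p)/n})$. Dudeja and Hsu \cite{DH} showed that this model mispredicts Tensor PCA. With polynomially many queries the threshold is $d^{(k+\mathsf{o})/2}$, where $\mathsf{o}$ counts the vectors $\bm v_i$ that occur an odd number of times. When $\mathsf{o} = 0$, estimation needs $d^{(k+2)/2}$ samples although testing needs only $d^{k/2}$. The model is similarly pessimistic for planted satisfiability \cite{FPV} and matrix mean estimation \cite{LNRW}; see also \cite{BS}.

The usual \emph{criterion} for proving SQ lower bounds, the statistical dimension \cite{FGRVX}, does give the threshold $d^{k/2}$. Brennan et al.\ \cite{BBHLS} showed that it agrees quite generally with the low-degree criterion. For SQ algorithms, however, it is only a sufficient condition for hardness. Dudeja and Hsu \cite[Section 5]{DH} therefore asked for a modification of the SQ model that applies to a broad class of problems, has no parameter to be tuned after the fact, and makes the statistical dimension criterion necessary and sufficient. Replacing the adversary by true sample means does not work: $d^k$ queries would reveal the average tensor, from which an unrestricted algorithm computes the maximum likelihood estimator.

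In this paper, we construct a model with all three properties. We keep the adversary, but change the point at which it acts. An SQ algorithm that multiplies several matrices of means suffers an adversarial error in each factor, and these errors can be aligned to cancel the signal. Our oracle lets the algorithm ask for the whole product, and adds one adversarial error of the size of the true sampling error of that product.

\subsection{Problem Definition and the Statistical Query Model}

A \emph{testing problem} consists of a null distribution $D_0$ on a space $\X$ and a family $\D \not\ni D_0$ of alternatives. We assume that $\Delta_D := \mathrm{d}D/\mathrm{d}D_0 - 1$ exists and lies in $L^2(D_0)$ for every $D \in \D$. For a statistic $F : \X^n \to \R$, we write $\E_D F$ and $\sd_D F$ for its mean and standard deviation on $n$ i.i.d.\ samples from $D$.

\begin{definition}[Width]
A statistic $F$ has \emph{width} at most $m$ if
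\begin{align*}
F(z_1, \dotsc, z_n) = \bm Q_1(z_1)\, \bm Q_2(z_2) \dotsm \bm Q_n(z_n),
\end{align*}
where $\bm Q_i : \X \to \R^{m_{i-1} \times m_i}$, $m_0 = m_n = 1$, and every $m_i \leq m$. The entries of the $\bm Q_i$ are arbitrary functions that are square integrable under each distribution in $\{D_0\} \cup \D$.
\end{definition}

\begin{definition}[Linear streaming oracle]
Given a statistic $F$ of finite width, the oracle $\LSTAT_D(n)$ returns an arbitrary number $\hat\E F$ such that $|\hat\E F - \E_D F| \leq \sd_D F$.
\end{definition}

\begin{definition}[Cost]
An algorithm \emph{solves} a problem with $n$ samples if its output is correct for every distribution $D$ of the problem and every valid $\LSTAT_D(n)$ oracle. If it makes at most $B$ adaptive queries of width at most $m$, its \emph{cost} is $Bm$. We write $\COST(n)$ for the least cost of solving the testing problem with $\lfloor n \rfloor$ samples.
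\end{definition}

As with $\VSTAT$, the oracle depends only on $D$ and $n$, and it can be implemented from data. By Chebyshev's inequality and a median of averages, $O(\log(1/\delta))$ independent evaluations of $F$ give a valid response with probability $1-\delta$. Each evaluation is one pass over $n$ samples that stores $O(m)$ numbers.

A sample mean has width $2$, so every SQ algorithm runs in the new model. A polynomial of degree $j$ in samples from $\R^N$ has width at most $(nN+1)^j$, and the acceptance probability of a one-pass algorithm with $s$ bits of memory has width at most $2^s$. Width places no restriction on degree. For example, each coordinate of the unnormalized Oja iterate $\prod_{i=1}^n (\bm I + \gamma \bm T_i)\, \bm x$ has width $d$ and degree $n$.

We use the statistical dimension of \cite{FGRVX} in the form given by Brennan et al.\ \cite{BBHLS}. Let $R(D,D') = \E_{D_0}[\Delta_D \Delta_{D'}]$. A \emph{prior} is a finitely supported probability measure $\mu$ on $\D$. It turns $R$ into a random variable by drawing $D, D' \sim \mu$ independently.

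\begin{definition}[Statistical dimension]
$\SDA(\mu,n)$ is the supremum of the integers $q \geq 1$ such that $\E[\,|R| \mid A\,] \leq 1/n$ for every event $A$ of probability at least $q^{-2}$. It is $1$ if there is no such integer. We set
\begin{align*}
\SDA(n) = \sup_\mu \SDA(\mu,n), \qquad \|R\|_{\mu,t} = (\E |R|^t)^{1/t}, \qquad \kappa_t = \inf_\mu \|R\|_{\mu,t}.
\end{align*}
\end{definition}

\begin{definition}[Regularity] \label{def:regular}
For $L \geq 3$, a problem is \emph{$L$-regular} if one of the following holds:
\begin{enumerate}
\item[(R1)] $\mathrm{d}D/\mathrm{d}D_0 \leq L$ for every $D \in \D$.
\item[(R2)] $D_0 = \mathcal{N}(\bm 0, \bm I)$, and every $D \in \D$ has the form $\mathcal{N}(\bm x_D, \bm I)$ with $\|\bm x_D\| \leq 1$.
\end{enumerate}
\end{definition}

In both cases $|R| \leq L$. Tensor PCA satisfies (R2). Some such condition is needed for the criterion to be necessary in any model that can be implemented from data. To see this, let $D_0(A) = \gamma^2$ and let the only alternative be $(1-\gamma) D_0 + \gamma D_0(\cdot \mid A)$. Then $R = 1-\gamma^2$, yet every test needs $\Omega(1/\gamma)$ samples.

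\subsection{Our Contribution}

Our main result is that statistical dimension characterizes the new model.

\begin{theorem} \label{thm:main}
Let $\epsilon \in (0,1)$ and $n \geq n_0(\epsilon)$. Every $L$-regular testing problem with $L \leq n^{\epsilon/8}$ satisfies:
\begin{enumerate}
\item $\COST(n^{1-\epsilon}) \geq n^{-2} \cdot \SDA(n)^{\epsilon/16}$.
\item If $\SDA(n) \leq \exp(n^{\epsilon/4})$, then $\COST(n^{1+\epsilon}) \leq (n \cdot \SDA(n))^{100/\epsilon}$, and one query suffices.
\end{enumerate}
\end{theorem}

A statistic has \emph{degree} at most $j$ if it is a sum of square integrable functions, each depending on at most $j$ samples.

\begin{corollary} \label{cor:equiv}
Consider a sequence of $L$-regular problems, and let $n \to \infty$ with $L = n^{o(1)}$. The following are equivalent, where the implied constants may depend on $\epsilon$:
\begin{enumerate}
\item[(a)] For every $\epsilon > 0$, $\SDA(n^{1+\epsilon}) \leq n^{O(1)}$.
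\item[(b)] For every $\epsilon > 0$, $\COST(n^{1+\epsilon}) \leq n^{O(1)}$.
\item[(c)] For every $\epsilon > 0$, eventually there is a statistic $F$ of $\lfloor n^{1+\epsilon} \rfloor$ samples, of degree $O(1)$, such that $|\E_D F - \E_{D_0} F| > \sd_D F + \sd_{D_0} F$ for all $D \in \D$.
\end{enumerate}
\end{corollary}

Both statements follow from a sharper pair of bounds in terms of the moments of $R$.

\begin{theorem} \label{thm:lower}
Consider an $L$-regular problem, a prior $\mu$, and integers $1 \leq u \leq t$. Let
\begin{align*}
\theta = \max_{u \leq j \leq t} \frac{nu}{j} \, \|R\|_{\mu,2j}.
\end{align*}
There are valid oracles $\LSTAT_D(n)$, $D \in \{D_0\} \cup \D$, with the following property. For any algorithm making at most $B$ queries of width at most $m$, the probability over $D \sim \mu$ that it receives different responses under $D$ and under $D_0$ is at most
\begin{align*}
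18 B \left( (56 L \theta)^{u/2} + n \sqrt{m}\, (56 L \theta)^{t/4} \right).
\end{align*}
In particular, $\COST(n) \geq (36 n)^{-1} (56 L n \kappa_{2t})^{-t/4}$ for every $t \in \N$.
\end{theorem}

\begin{theorem} \label{thm:upper}
Consider an $L$-regular problem. Let $t \geq 2$ be even, $0 < \kappa \leq \kappa_t$, and $w = (4L/\kappa)^{2t}$. For every $p \in \N$, one query of width at most $2w^2$ and degree $2p$ solves the testing problem provided $n \geq 242\, p^2 L w^{1/p} / \kappa$. For $p = \lceil \log w \rceil$, this sample size is $O(L t^2 \log^2(4L/\kappa)/\kappa)$.
\end{theorem}

For Tensor PCA we obtain the following.

\begin{theorem} \label{thm:tpca}
For every $k \geq 2$ there are constants $c_k, C_k > 0$ such that the following holds for all $\pi$ and all $d \geq C_k$.
\begin{enumerate}
\item An algorithm that solves Tensor PCA testing or estimation with $B$ queries of width at most $m$ needs
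\begin{align*}
n \geq \frac{c_k\, d^{k/2}}{\log(2B) \cdot \log^{k/2-1}(2Bmn)}.
\end{align*}
\item For every even $t$ with $2 \leq t \leq d$, one query of width at most $2d^{kt}$ solves the testing problem provided $n \geq C_k (t^2 + d^{k/2}/t^{k/2-1})$.
\item The estimation problem is solved by $kd^2+1$ queries of width at most $2d^{k-1}$ provided $n \geq C_k d^{k/2} \log d$.
\end{enumerate}
\end{theorem}

These results have several consequences.
\begin{enumerate}
\item At polynomial cost, the threshold for Tensor PCA is $d^{k/2}$ up to logarithmic factors. The dependence on symmetry and the gap between testing and estimation found in \cite{DH} both disappear.
\item For $k \geq 3$ and $d^{2k/(k+2)} \ll n \ll d^{k/2}$, the least width of a successful single query is $\exp(\tilde\Theta((d^{k/2}/n)^{2/(k-2)}))$. This matches the running time of the known subexponential algorithms \cite{BGL,WAM}.
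\item The same oracle corrects the prediction for planted $k$-XOR. A sample is a uniform tuple in $[d]^k$ together with the product of the corresponding entries of a hidden $\bm x \in \{\pm 1\}^d$. Under the null the sign is uniform. Here (R1) holds and $R = (\ip{\bm x}{\bm x'}/d)^k$. The uniform prior gives $\kappa_{2t} \leq (2kt/d)^{k/2}$. Also $\kappa_2 \geq d^{-k/2}$, because the $\Delta_D$ are unit vectors in a space of dimension at most $d^k$. The threshold is therefore $d^{k/2}$ up to logarithms, in place of the SQ threshold $d^k$ \cite{FPV}.
\item Any statistical dimension lower bound for a regular problem, previously a statement about sample means, now applies to all statistics of polynomial width.
\end{enumerate}
Section \ref{sec:spec} shows that the characterization also holds for an oracle whose queries involve only one sample. Our lower bounds concern these models and not all efficient algorithms, since the low-degree prediction itself has counterexamples \cite{HW,Mao}.

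\subsection{Related Work}

\paragraph{Statistical dimension and low-degree polynomials:} The closest work is that of Brennan et al.\ \cite{BBHLS}. They relate statistical dimension to the low-degree criterion \cite{Hopkins,KWB}, using moments of $R$ as we do. Chen et al.\ \cite{CMZZ} relate it to a Franz--Parisi criterion. These are equivalences between criteria. In particular, as \cite{BBHLS} point out, a small statistical dimension yields a polynomial whose mean is large compared with its \emph{null} standard deviation. That polynomial may have a large variance under the alternative, and so need not give a test. In such situations lower bounds are often recovered by conditioning \cite{COGHWZ}. Theorem \ref{thm:upper} shows that, for regular problems, either a change of prior makes the criterion predict hardness or there is a test with guarantees under both hypotheses.

\paragraph{Other SQ oracles:} Feldman \cite{Feldman} characterizes ordinary SQ complexity by a different dimension, which necessarily reflects the pessimistic thresholds. The $\mathsf{MVSTAT}$ oracle of Feldman, Perkins and Vempala \cite{FPV} recovers the expected threshold for planted satisfiability once its strength parameter is chosen suitably. Feldman and Ghazi \cite{FG} study bounded queries on a fixed number of samples with a prescribed additive tolerance. Our queries see all $n$ samples, may be unbounded, and have a tolerance set by their own variance.

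\paragraph{Memory-bounded algorithms:} Steinhardt, Valiant and Wager \cite{SVW} connect SQ algorithms with bounded memory, and Dudeja and Hsu \cite{DH2} prove memory lower bounds for Tensor PCA. The state in our model is a vector of real numbers that is large enough to hold the average tensor. What is restricted is how the state is updated.

\paragraph{Tools:} Statistics of bounded width are known as read-once algebraic branching programs \cite{Nisan} and as matrix product states. Cutting a Fourier character after every $t$ active coordinates is an idea from pseudorandomness for branching programs \cite{RSV,FK}. The upper bound uses Maurey's sampling argument \cite{Maurey}, Vidal's canonical form \cite{Vidal}, and the norm $\|\sum_e \bm M_e \otimes \bm M_e\|_\op^{1/2}$ of Pisier's operator Hilbert space \cite{Pisier}. Estimating spectra by traces of products over distinct samples goes back at least to Kong and Valiant \cite{KV}.

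\subsection{Notation}

\paragraph{Vectors and matrices:} We write $\|\cdot\|$ for a Hilbert space norm, which for matrices is the Frobenius norm. The operator norm is $\|\cdot\|_\op$, and $\|\bm A\|_{S_{2p}}^{2p} = \Tr((\bm A \bm A^\UT)^p)$. For matrices $\bm M_e$ of equal size and scalars $c_e$, expanding the trace gives
\begin{align} \label{eq:trace}
\Big\| \sum_e c_e\, \bm M_e \otimes \bm M_e \Big\|_{S_{2p}}^{2p} = \sum_{e_1, \dotsc, e_{2p}} c_{e_1} \dotsm c_{e_{2p}} \, \Big( \Tr\big( \bm M_{e_1} \bm M_{e_2}^\UT \dotsm \bm M_{e_{2p-1}} \bm M_{e_{2p}}^\UT \big) \Big)^2.
\end{align}

\paragraph{Random variables:} $L^2_0(P)$ is the space of square integrable functions with mean zero under $P$. For a real random variable $Y$, $\|Y\|_t = (\E|Y|^t)^{1/t}$. Random elements of Hilbert spaces take finitely many values, and a prime denotes an independent copy. For such an element $g$,
\begin{align} \label{eq:replica}
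\| \E g^{\otimes j} \|^2 = \E \ip{g}{g'}^j.
\end{align}
For a matrix-valued function $\bm q$, we put $\bm \Sigma_D(\bm q) = \E_D[(\bm q - \E_D \bm q) \otimes (\bm q - \E_D \bm q)]$, where $\otimes$ is the Kronecker product.

\paragraph{Miscellaneous:} $[n] = \{1, \dotsc, n\}$ and $(a,b] = \{a+1, \dotsc, b\}$. Logarithms are natural unless marked. We write $f \ll g$ if $f \leq g\, d^{-\epsilon}$ for some constant $\epsilon > 0$.

\section{Proof Overview for Theorem \ref{thm:lower}}

It suffices to find, for each query $F$, one response that is valid for $D_0$ and for most $D \sim \mu$. There are two obstacles. The degree of $F$ can be as large as $n$, and the tolerance $\sd_D F$ can be far smaller than $\sd_{D_0} F$.

\subsection{From Low Width to Low Degree}

The likelihood ratio of $n$ samples is $\sum_{S \subseteq [n]} \Delta^S$, where $\Delta^S = \prod_{i \in S} \Delta(z_i)$. In a hard phase its high-degree part has enormous norm, so the Cauchy--Schwarz inequality says nothing about its correlation with $F$. However, on each interval of samples a statistic of width $m$ uses only an $m^2$-dimensional space of functions. We cut each large set $S$ into consecutive groups of $t$ elements and project each group onto the corresponding space. A projection loses only a polynomial factor in $m$ and $n$ relative to a low-degree calculation, and each group gains a factor that is exponentially small in $t$. The high-degree part is thus bounded by a geometric series. This gives the following proposition, proved in Appendix \ref{app:width}.

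\begin{proposition} \label{prop:width}
Let $P$ be a probability measure and $\Delta$ a random element of $L^2_0(P)$. Let $1 \leq u \leq t$ be integers, and suppose that $n \|\ip{\Delta}{\Delta'}\|_{2j} \leq \theta j/u$ for all $u \leq j \leq t$. If $F$ has width at most $m$, with matrix entries in $L^2(P)$, then
\begin{align*}
\P_\Delta \left( \Big| \E_P \Big[ F \prod_{i=1}^n (1 + \Delta(z_i)) \Big] - \E_P F \Big| > \sd_P F \right) \leq 2 (14\theta)^u + 9 m n^2 (14 \theta)^{t/2}.
\end{align*}
If instead $F$ has degree less than $t$, and any width, the bound holds without the last term.
\end{proposition}

\subsection{Finding a Common Response}

Proposition \ref{prop:width} with $P = D_0$ measures errors by $\sd_{D_0} F$, so it does not show that $\E_{D_0} F$ is a valid response under $D$. We instead compare two alternatives $D$ and $D'$ through a third distribution that carries both signals. Seen from $D$, it is a random perturbation of the same kind as the original one, and the same is true from $D'$. Hence the intervals of valid responses for $D$ and $D'$ usually intersect. Intervals that usually intersect have a point common to most of them. We state this for a general query with value $\phi$ and tolerance $\tau$.

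\begin{proposition} \label{prop:common}
Consider an $L$-regular problem, a prior $\mu$, and $\delta > 0$ with $\P(R < -1/2) \leq \delta$. Let $\phi$ be a real function on the signed measures $(1+\Delta)P$, where $P \in \{D_0\} \cup \D$ and $\Delta \in L^2_0(P)$, and let $\tau(P) \geq 0$. Suppose that
\begin{align} \label{eq:stable}
\P_\Delta \big( |\phi((1+\Delta)P) - \phi(P)| > \tau(P) \big) \leq \delta
\end{align}
for every such $P$ and every random $\Delta \in L^2_0(P)$ with $\|\ip{\Delta}{\Delta'}\|_{2j} \leq 4L \|R\|_{\mu,2j}$ for all $j \in \N$. Then there is a number $a$ such that $|a - \phi(D_0)| \leq \tau(D_0)$ and $\P_{D \sim \mu}(|a - \phi(D)| > \tau(D)) \leq 6\sqrt{\delta}$.
\end{proposition}

Appendix \ref{app:common} proves this proposition and deduces Theorem \ref{thm:lower}.

\section{Optimal Statistical Query Procedures} \label{sec:upper}

All our procedures split the data into consecutive disjoint batches and multiply batch averages. Such products have small width.

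\begin{lemma} \label{lem:batch}
Let $\bm q_1, \dotsc, \bm q_r$ be matrix-valued functions of one sample, of compatible sizes at most $w \times w$. Let $\hat{\bm q}_j$ be the average of $\bm q_j$ over the $j$th batch. For fixed vectors $\bm a, \bm c$, the statistic $\bm a^\UT \hat{\bm q}_1 \dotsm \hat{\bm q}_r \bm c$ has width at most $2w$. If the product is square, its trace has width at most $2w^2$.
\end{lemma}

\begin{proof}
For a batch $z_1, \dotsc, z_b$,
\begin{align*}
\frac1b \sum_{i=1}^b \bm q(z_i) = \begin{pmatrix} \bm I & \bm 0 \end{pmatrix} \prod_{i=1}^b \begin{pmatrix} \bm I & \bm q(z_i)/b \\ \bm 0 & \bm I \end{pmatrix} \begin{pmatrix} \bm 0 \\ \bm I \end{pmatrix}.
\end{align*}
Multiplying these expressions proves the first claim. Unused samples contribute the factor $1$. For the second claim, use $\Tr(\bm Y) = \mathrm{vec}(\bm I)^\UT (\bm Y \otimes \bm I)\, \mathrm{vec}(\bm I)$.
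\end{proof}

\paragraph{General Problems:} If $\kappa_t$ is large, a separating hyperplane gives a $t$-linear form with a large mean under every alternative. We have no control over its variance under the alternatives, so we do not query it. Instead we factor it into a product of $t$ matrices, each linear in one sample, and normalize the factors by the square roots of the Schmidt coefficients of the form. Every factor then has noise level one, and for each alternative some factor has a large mean. Their direct sum is a single matrix that detects all alternatives.

\begin{proposition} \label{prop:linear}
Consider an $L$-regular problem. Let $t \geq 2$ be even and $0 < \kappa \leq \kappa_t$. There is a function $\bm q$ of one sample, whose values are square matrices of dimension at most $(4L/\kappa)^{2t}$, such that $\E_{D_0} \bm q = \bm 0$ and
\begin{align*}
\|\E_D \bm q\|_\op^2 \geq \kappa/6 \quad \forall\, D \in \D, \qquad\qquad \|\bm \Sigma_D(\bm q)\|_\op \leq L \quad \forall\, D \in \{D_0\} \cup \D.
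\end{align*}
\end{proposition}

The query for Theorem \ref{thm:upper} is $F = \Tr(\hat{\bm q}_1 \hat{\bm q}_2^\UT \dotsm \hat{\bm q}_{2p-1} \hat{\bm q}_{2p}^\UT)$, where the $\hat{\bm q}_j$ are averages of this $\bm q$ over $2p$ batches of size $b$. By independence, and since $\Tr(\bm Y)^2 = \Tr(\bm Y \otimes \bm Y)$,
\begin{align} \label{eq:cycle}
\E_D F = \|\E_D \bm q\|_{S_{2p}}^{2p}, \qquad \E_D F^2 = \big\| \E_D \bm q \otimes \E_D \bm q + b^{-1} \bm \Sigma_D(\bm q) \big\|_{S_{2p}}^{2p}.
\end{align}
The triangle inequality now controls the variance under both hypotheses. The details are in Appendix \ref{app:upper}.

\paragraph{Tensor PCA:} For testing we query a degree-$t$ term of the likelihood ratio, as suggested by the low-degree method \cite{KWB}, with its $t$ arguments evaluated on separate batches. For estimation we run the power method on the Richard--Montanari unfolding, with a fresh batch for each multiplication, and query the entries of the result. Both are analyzed in Appendix \ref{app:tpca}.

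\section{Effect of the Query Class} \label{sec:spec}

One may prefer to keep each query a function of one sample, as in the SQ model. Proposition \ref{prop:linear} suggests how: the algorithm arranges its statistics in a matrix, and the adversary must approximately preserve the top singular value of the matrix of means.

\begin{definition}[Spectral oracle]
Given $\bm q : \X \to \R^{w \times w}$ with square integrable entries, the oracle $\SPEC_D(n)$ returns a number within $\sqrt{\|\bm \Sigma_D(\bm q)\|_\op / n}$ of $\|\E_D \bm q\|_\op$.
\end{definition}

For $w = 1$ and $\bm q \in [0,1]$, the response is valid for $\VSTAT(n)$. For a $w_1 \times w_2$ Gaussian matrix with independent unit-variance entries, padded with zeros, the tolerance is $(w_1 w_2)^{1/4}/\sqrt{n}$. This is the detection threshold for a rank-one spike \cite{BGN}. By Eq.~\ref{eq:cycle}, one $\LSTAT$ query on $O(n \log^2 (2w))$ samples estimates $\|\E_D \bm q\|_\op$ up to a constant factor plus this tolerance. For the spectral oracle the characterization has no logarithmic losses in the sample size.

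\begin{theorem} \label{thm:spec}
Consider an $L$-regular testing problem.
\begin{enumerate}
\item If it is solved by $B$ queries of dimension at most $w$ to $\SPEC(n)$, then $Bw \geq \frac16 (4 L n \kappa_{2t})^{-t/2}$ for all $t \in \N$.
\item If $t$ is even and $n > 24 L/\kappa_t$, it is solved by one query of dimension at most $(4L/\kappa_t)^{2t}$ to $\SPEC(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the second claim, query the function in Proposition \ref{prop:linear}. The response is at most $\sqrt{L/n}$ under $D_0$. It is at least $\sqrt{\kappa_t/6} - \sqrt{L/n} > \sqrt{L/n}$ under every alternative.

For the first claim, fix a prior $\mu$, a query $\bm q$, a distribution $P \in \{D_0\} \cup \D$ and a random $\Delta \in L^2_0(P)$. Write $\bm q - \E_P \bm q = \sum_e h_e \bm M_e$ with $h_e$ orthonormal in $L^2_0(P)$, so that $\bm \Sigma := \bm \Sigma_P(\bm q) = \sum_e \bm M_e \otimes \bm M_e$. Passing from $P$ to $(1+\Delta)P$ changes the mean of $\bm q$ by $\bm Y = \sum_e \ip{\Delta}{h_e} \bm M_e$. We have $\|\bm Y\|_{S_{2t}}^{2t} = \ip{c}{\Delta^{\otimes 2t}}$, where
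\begin{align*}
c = \sum_{e_1, \dotsc, e_{2t}} \Tr\big( \bm M_{e_1} \bm M_{e_2}^\UT \dotsm \bm M_{e_{2t}}^\UT \big)\, h_{e_1} \otimes \dotsb \otimes h_{e_{2t}}.
\end{align*}
By Eq.~\ref{eq:trace}, $\|c\|^2 = \|\bm \Sigma\|_{S_{2t}}^{2t} \leq w^2 \|\bm \Sigma\|_\op^{2t}$. The Cauchy--Schwarz inequality and Eq.~\ref{eq:replica} give
\begin{align*}
\E \|\bm Y\|_\op^{2t} \leq w \|\bm \Sigma\|_\op^t \, \|\ip{\Delta}{\Delta'}\|_{2t}^t.
\end{align*}
By Markov's inequality, Eq.~\ref{eq:stable} holds for $\phi(\nu) = \|\int \bm q \,\mathrm{d}\nu\|_\op$ and the $\SPEC$ tolerance, with $\delta = w (4Ln \|R\|_{\mu,2t})^t$.

If $\delta \leq 1$, then also $\P(R < -1/2) \leq (2\|R\|_{\mu,2t})^{2t} \leq \delta$. Proposition \ref{prop:common} gives each query a response that is valid for $D_0$ and for all but a $6\sqrt\delta$ fraction of the prior. If $6B\sqrt\delta < 1$, some alternative is consistent with all $B$ responses given under $D_0$, and the algorithm fails. Hence $6B\sqrt\delta \geq 1$. Taking the infimum over $\mu$ proves the claim.
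\end{proof}

\section{Conclusions and Future Work}

We have given a parameter-free extension of the SQ model whose power, on regular testing problems, is determined by statistical dimension and agrees with that of low-degree polynomials. It predicts the conjectured thresholds for Tensor PCA and planted $k$-XOR.

Three questions remain. First, Theorem \ref{thm:lower} applies to estimation, but our general converse is for testing only. A characterization of estimation would have to cover problems in which detection is easier than recovery. Second, Theorem \ref{thm:upper} loses a factor $t^2$ in the sample size, where Theorem \ref{thm:tpca} suggests that a factor $t$ may suffice. Third, for heavy-tailed likelihood ratios the statistical dimension has to be modified, and we have not identified the right modification.

\appendix

\section{Proof of Proposition \ref{prop:width}} \label{app:width}

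We may assume that $14\theta \leq 1$ and $\sd_P F > 0$. Let $\bar F = (F - \E_P F)/\sd_P F$ and $\rho = \ip{\Delta}{\Delta'}$. All inner products are taken under products of $P$. Since $\Delta$ has mean zero, $\ip{\Delta^S}{(\Delta')^{S'}}$ equals $\rho^{|S|}$ if $S = S'$ and vanishes otherwise. We must bound the probability that $|\ip{\bar F}{G_{\mathrm{lo}} + G_{\mathrm{hi}}}| > 1$, where
\begin{align*}
G_{\mathrm{lo}} = \sum_{1 \leq |S| < t} \Delta^S, \qquad G_{\mathrm{hi}} = \sum_{|S| \geq t} \Delta^S.
\end{align*}
For $1 \leq j \leq t$, put $\bar\jmath = \max(j,u)$. The hypothesis and the bound $\binom nj \leq (en/j)^j$ give
\begin{align} \label{eq:gamma}
\binom nj \|\rho\|_{2\bar\jmath}^j \leq \Big( \frac{e \theta \bar\jmath}{ju} \Big)^j \leq (e\theta)^j.
\end{align}

\paragraph{Step 1, The Low-Degree Part:} Let $\mathcal{E}$ be the event $\ip{\bar F}{G_{\mathrm{lo}}} > 1/2$, and suppose that it has probability $\gamma > 0$. Since $\|\bar F\| = 1$,
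\begin{align*}
\frac14 < \big\| \E[G_{\mathrm{lo}} \mid \mathcal{E}] \big\|^2 = \sum_{j=1}^{t-1} \binom nj \E[\rho^j \mid \mathcal{E} \times \mathcal{E}].
\end{align*}
By Jensen's inequality,
\begin{align*}
\E[\,|\rho|^j \mid \mathcal{E} \times \mathcal{E}] \leq \big( \gamma^{-2}\, \E \rho^{2\bar\jmath} \big)^{j/(2\bar\jmath)} \leq \gamma^{-j/u} \|\rho\|_{2\bar\jmath}^j.
\end{align*}
With Eq.~\ref{eq:gamma}, this gives $1/4 < \sum_{j \geq 1} y^j$ for $y = e\theta\gamma^{-1/u}$. Thus $y > 1/5$, and $\gamma < (14\theta)^u$. Applying the same argument to $-\bar F$, we obtain
\begin{align} \label{eq:low}
\P\big( |\ip{\bar F}{G_{\mathrm{lo}}}| > 1/2 \big) \leq 2(14\theta)^u.
\end{align}
If $F$ has degree less than $t$, then $\ip{\bar F}{G_{\mathrm{hi}}} = 0$. This proves the last claim of the proposition.

\paragraph{Step 2, Cutting the High-Degree Part:} For $0 \leq a < b \leq n$, let $W_{a,b}$ be the span of the constant function and the entries of $\bm Q_{a+1}(z_{a+1}) \dotsm \bm Q_b(z_b)$. Let $\Pi_{a,b}$ be the orthogonal projection onto $W_{a,b}$. Its rank is at most $m^2 + 1 \leq 2m^2$. For the empty interval, let $W_{n,n} = \R$ and $\Pi_{n,n} = 1$.

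For any partition of $[n]$ into intervals, $\bar F$ lies in the tensor product of the corresponding spaces $W_{a,b}$. Hence, if $g_{a,b}$ is a function of the samples in $(a,b]$,
\begin{align} \label{eq:project}
\Big| \Big\langle \bar F, \prod g_{a,b} \Big\rangle \Big| = \Big| \Big\langle \bar F, \prod \Pi_{a,b}\, g_{a,b} \Big\rangle \Big| \leq \prod \|\Pi_{a,b}\, g_{a,b}\|,
\end{align}
where the products run over the intervals of the partition. Define
\begin{align*}
A_{a,b} = \sum_{S \subseteq (a,b]:\ |S| = t,\ b \in S} \Delta^S, \qquad B_a = \sum_{S \subseteq (a,n]:\ |S| < t} \Delta^S.
\end{align*}
Given $S$ with $|S| \geq t$, let $r = \lfloor |S|/t \rfloor$, and let $i_l$ be its $(lt)$th smallest element. Grouping the sets by these data gives the identity
\begin{align*}
G_{\mathrm{hi}} = \sum_{r \geq 1}\ \sum_{0 = i_0 < i_1 < \dotsb < i_r \leq n} A_{i_0,i_1} A_{i_1,i_2} \dotsm A_{i_{r-1},i_r} B_{i_r}.
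\end{align*}
Let $\alpha = \sum_{a<b} \|\Pi_{a,b} A_{a,b}\|$ and $\beta = \max_{0 \leq a \leq n} \|\Pi_{a,n} B_a\|$. Note that $\beta \geq 1$, since $B_n = 1$. By Eq.~\ref{eq:project},
\begin{align*}
|\ip{\bar F}{G_{\mathrm{hi}}}| \leq \beta \sum_{r \geq 1} \alpha^r.
\end{align*}
If $\alpha\beta \leq 1/4$, then $\alpha \leq 1/4$ and the right side is at most $1/3$.

\paragraph{Step 3, Bounding the Projections:} Let $\Pi$ be a fixed projection of rank at most $2m^2$, and let $g$ be a random vector. The Cauchy--Schwarz inequality for the Hilbert--Schmidt inner product and Eq.~\ref{eq:replica} give
\begin{align*}
\E \|\Pi g\|^2 = \ip{\Pi}{\E g^{\otimes 2}} \leq \sqrt2\, m\, \|\ip{g}{g'}\|_2.
\end{align*}
We have $\ip{A_{a,b}}{A_{a,b}'} = \binom{b-a-1}{t-1} \rho^t$, and $\sum_b \binom{b-a-1}{t-1} \leq \binom nt$ for each $a$. There are at most $n^2$ pairs $a<b$. Hence, by Eq.~\ref{eq:gamma},
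\begin{align*}
\E \alpha^2 \leq n^2 \sum_{a<b} \E\|\Pi_{a,b} A_{a,b}\|^2 \leq \sqrt2\, m n^3 (e\theta)^t.
\end{align*}
Similarly, $\ip{B_a}{B_a'} = \sum_{j<t} \binom{n-a}{j} \rho^j$ has $L^2$ norm at most $\sum_{j \geq 0} (e\theta)^j \leq 5/4$. Therefore $\E\beta^2 \leq \frac54 \sqrt2\, m (n+1) \leq \frac52 \sqrt2\, m n$. It follows that
\begin{align*}
\P(\alpha\beta > 1/4) \leq 4 \sqrt{\E\alpha^2\, \E\beta^2} \leq 4\sqrt5\, m n^2 (e\theta)^{t/2} \leq 9 m n^2 (14\theta)^{t/2}.
\end{align*}
Together with Eq.~\ref{eq:low} and Step 2, this proves the proposition. \qed

\section{Proof of Proposition \ref{prop:common} and Theorem \ref{thm:lower}} \label{app:common}

\subsection{Proof of Proposition \ref{prop:common}}

We may assume that $\delta < 1/36$. Let $\ell_D = 1 + \Delta_D$, and let $I_D = [\phi(D) - \tau(D), \phi(D) + \tau(D)]$ be the interval of valid responses under $D$.

\paragraph{Step 1, Combining Two Signals:} Put $Z(D,D') = \E_{D_0}[\ell_D \ell_{D'}] = 1 + R(D,D')$. When $Z(D,D') \geq 1/2$, let $D \star D'$ be the distribution with density $\ell_D \ell_{D'}/Z(D,D')$ with respect to $D_0$. This definition is symmetric in $D$ and $D'$. Fix $D$. Then $D \star D' = (1 + \tilde\Delta_{D'}) D$, where
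\begin{align*}
\tilde\Delta_{D'} = \frac{\Delta_{D'} - \E_D \Delta_{D'}}{Z(D,D')}.
\end{align*}
When $Z(D,D') < 1/2$, we set $\tilde\Delta_{D'} = 0$. We claim that $\tilde\Delta_{D'} \in L^2_0(D)$, and that for independent $D', D'' \sim \mu$,
\begin{align} \label{eq:bridge}
\big\| \ip{\tilde\Delta_{D'}}{\tilde\Delta_{D''}}_{L^2(D)} \big\|_{2j} \leq 4L \|R\|_{\mu,2j} \quad \forall\, j \in \N.
\end{align}

Under (R1), the map $Jh = h - \E_D h$ from $L^2_0(D_0)$ to $L^2_0(D)$ has norm at most $\sqrt L$. Also $\tilde\Delta_{D'}$ is $J\Delta_{D'}$ times a scalar in $[0,2]$. By Eq.~\ref{eq:replica},
\begin{align*}
\E \ip{J\Delta_{D'}}{J\Delta_{D''}}^{2j} = \big\| J^{\otimes 2j}\, \E \Delta_{D'}^{\otimes 2j} \big\|^2 \leq L^{2j}\, \E R^{2j},
\end{align*}
which gives Eq.~\ref{eq:bridge}.

Under (R2), $D \star D' = \mathcal{N}(\bm x_D + \bm x_{D'}, \bm I)$. Thus $\tilde\Delta_{D'}(\bm z)$ is either $\Delta_{D'}(\bm z - \bm x_D)$ or zero. The inner product in Eq.~\ref{eq:bridge} is then either $R(D',D'')$ or zero, and the claim follows.

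Apply Eq.~\ref{eq:stable} with $P = D$, and then with the roles of $D$ and $D'$ exchanged. Outside an event of probability $3\delta$, we have $Z(D,D') \geq 1/2$ and $\phi(D \star D') \in I_D \cap I_{D'}$. Hence
\begin{align} \label{eq:disjoint}
\P_{D,D' \sim \mu}(I_D \cap I_{D'} = \emptyset) \leq 3\delta.
\end{align}

\paragraph{Step 2, Choosing the Response:} Let $\gamma = \sqrt{3\delta}$. Let $a_0$ be the largest number such that $\mu(\min I_D \geq a_0) \geq \gamma$. Then $\mu(\min I_D > a_0) < \gamma$. An interval lying strictly below $a_0$ is disjoint from every interval that starts at or above $a_0$. So Eq.~\ref{eq:disjoint} gives $\mu(\max I_D < a_0) \leq 3\delta/\gamma = \gamma$. Thus $a_0 \in I_D$ with probability at least $1 - 2\gamma$.

By Eq.~\ref{eq:stable} with $P = D_0$ and $\Delta = \Delta_D$, we also have $\phi(D) \in I_D \cap I_{D_0}$ with probability at least $1-\delta$. Let $a$ be the point of $I_{D_0}$ closest to $a_0$. Any interval that contains $a_0$ and meets $I_{D_0}$ contains $a$. Therefore $\mu(a \notin I_D) \leq 2\gamma + \delta \leq 6\sqrt\delta$. \qed

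\subsection{Proof of Theorem \ref{thm:lower}}

Let $x = 56L\theta$. We may assume that $x \leq 1$. For a query $F$ of width at most $m$, take $\phi(\nu) = \int F \,\mathrm{d}\nu^{\otimes n}$ and $\tau(P) = \sd_P F$. Proposition \ref{prop:width}, with $4L\theta$ in place of $\theta$, gives Eq.~\ref{eq:stable} with
\begin{align*}
\delta = 2x^u + 9mn^2 x^{t/2}.
\end{align*}
Moreover, $\P(R < -1/2) \leq (2\|R\|_{\mu,2u})^{2u} \leq (2\theta)^{2u} \leq \delta$. Proposition \ref{prop:common} provides a response $a(F)$ that is valid for $D_0$. It is invalid for $D \sim \mu$ with probability at most $6\sqrt\delta \leq 18(x^{u/2} + n\sqrt m\, x^{t/4})$.

Let the oracle for $D$ return $a(F)$ when this is valid, and $\E_D F$ otherwise. Run the algorithm under $D_0$, fixing its random bits if it has any. This determines at most $B$ queries. If $a(F)$ is valid for $D$ at each of them, the run under $D$ is identical. A union bound proves the first claim.

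An algorithm that solves the testing problem must see different responses under $D_0$ and under every $D \in \D$. Take $u = t$, so that $x = 56Ln\|R\|_{\mu,2t}$. If $x \leq 1$, we obtain $1 \leq 36\, Bmn\, x^{t/4}$, and this inequality is trivial if $x > 1$. Taking the infimum over $\mu$ proves the second claim. \qed

\begin{remark}
Theorem \ref{thm:lower} also holds if regularity is replaced by the lower bound $\ell_D \geq 1/L$ for all $D \in \D$. This covers bipartite planted clique and the spiked covariance model. In Step 1, use the signed measure $D \star D' = D + D' - D_0$. Then $\tilde\Delta_{D'} = \Delta_{D'}/\ell_D$, and the map $h \mapsto h/\ell_D$ from $L^2_0(D_0)$ to $L^2_0(D)$ has norm at most $\sqrt L$. The rest of the proof is unchanged.
\end{remark}

\section{Proof of Proposition \ref{prop:linear} and Theorem \ref{thm:upper}} \label{app:upper}

\subsection{Proof of Proposition \ref{prop:linear}}

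Under (R1), let $H = L^2_0(D_0)$ and $\psi_D = \Delta_D$. Under (R2), let $H \subset L^2_0(D_0)$ be the space of linear functions, and let $\psi_D = \ip{\bm x_D}{\cdot}$. In both cases, for $h \in H$ and $D, D' \in \D$,
\begin{align} \label{eq:features}
\E_D h = \ip{\psi_D}{h}, \qquad \Var_D h \leq L\|h\|^2, \qquad \|\psi_D\|^2 \leq L, \qquad |R(D,D')| \leq 2|\ip{\psi_D}{\psi_{D'}}|.
\end{align}
Under (R2), the last inequality follows from $R = e^{\ip{\bm x_D}{\bm x_{D'}}} - 1$ and $|e^y - 1| \leq 2|y|$ for $|y| \leq 1$. Put $\eta = \kappa/2$, and note that $\eta \leq L$.

\paragraph{Step 1, A Separating Form of Small Rank:} Let $g$ be the point of least norm in the closed convex hull of $\{\psi_D^{\otimes t} : D \in \D\}$. Then $\ip{g}{\psi_D^{\otimes t}} \geq \|g\|^2$ for all $D \in \D$. Since $t$ is even, Eqs.~\ref{eq:replica} and \ref{eq:features} give $\|g\|^2 \geq \eta^t$.

Let $s = \lfloor 4(L/\eta)^{2t} \rfloor + 1$. Approximate $g$ by a finite convex combination, and average $s$ independent terms drawn from that combination. The mean squared error of the average is at most $L^t/s < \eta^{2t}/(4L^t)$. Hence there are $D_1, \dotsc, D_s \in \D$ such that $f_0 = \frac1s \sum_i \psi_{D_i}^{\otimes t}$ satisfies
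\begin{align*}
\|f_0 - g\| \leq \frac{\eta^t}{2L^{t/2}} \leq \frac{\|g\|}{2}.
\end{align*}
It follows that $\ip{f_0}{\psi_D^{\otimes t}} \geq \|g\|^2 - \eta^t/2 \geq \|g\|^2/2$ and $\|f_0\| \leq \frac32 \|g\|$. The unit tensor $f = f_0/\|f_0\|$ therefore satisfies
\begin{align} \label{eq:separate}
\ip{f}{\psi_D^{\otimes t}} \geq \eta^{t/2}/3 \quad \forall\, D \in \D.
\end{align}
Let $(h_e)$ be an orthonormal basis of $H_0 = \mathrm{span}(\psi_{D_1}, \dotsc, \psi_{D_s})$. Then $f \in H_0^{\otimes t}$.

\paragraph{Step 2, Factoring the Form:} For $0 \leq j \leq t$, take a singular value decomposition of $f$ between its first $j$ and last $t-j$ modes:
\begin{align*}
f = \sum_{a=1}^{s_j} \lambda_{j,a}\, l_{j,a} \otimes r_{j,a}, \qquad \lambda_{j,a} > 0, \qquad s_j \leq s.
\end{align*}
Let $\bm \Lambda_j = \mathrm{diag}(\lambda_{j,a})$. At the ends we take $l_{0,1} = r_{t,1} = 1$ and $\bm \Lambda_0 = \bm \Lambda_t = 1$.

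For $j \in [t]$, the tensor $f$ lies in $\mathrm{span}(l_{j-1,a}) \otimes H_0 \otimes \mathrm{span}(r_{j,b})$. So there are matrices $\bm \Theta_{j,e}$ with
\begin{align*}
f = \sum_{a,e,b} (\bm \Theta_{j,e})_{ab}\; l_{j-1,a} \otimes h_e \otimes r_{j,b}.
\end{align*}
Comparing with the decompositions at $j$ and at $j-1$ gives
\begin{align} \label{eq:schmidt}
\lambda_{j,b}\, l_{j,b} = \sum_{a,e} (\bm \Theta_{j,e})_{ab}\, l_{j-1,a} \otimes h_e, \qquad \lambda_{j-1,a}\, r_{j-1,a} = \sum_{e,b} (\bm \Theta_{j,e})_{ab}\, h_e \otimes r_{j,b}.
\end{align}
By orthonormality, $\sum_e \bm \Theta_{j,e}^\UT \bm \Theta_{j,e} = \bm \Lambda_j^2$ and $\sum_e \bm \Theta_{j,e} \bm \Theta_{j,e}^\UT = \bm \Lambda_{j-1}^2$. The matrices $\bm M_{j,e} = \bm \Lambda_{j-1}^{-1/2} \bm \Theta_{j,e} \bm \Lambda_j^{-1/2}$ therefore satisfy
\begin{align} \label{eq:balance}
\sum_e \bm M_{j,e} \bm \Lambda_j \bm M_{j,e}^\UT = \bm \Lambda_{j-1}, \qquad \sum_e \bm M_{j,e}^\UT \bm \Lambda_{j-1} \bm M_{j,e} = \bm \Lambda_j.
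\end{align}

Let $\bm q_j = \sum_e h_e \bm M_{j,e}$. For $D \in \D$, let $\bm y_j$ be the row vector with entries $\sqrt{\lambda_{j,b}}\, \ip{l_{j,b}}{\psi_D^{\otimes j}}$. The first identity in Eq.~\ref{eq:schmidt} says that $\bm y_j = \bm y_{j-1}\, \E_D \bm q_j$. Since $\bm y_0 = 1$ and $\bm y_t = \ip{f}{\psi_D^{\otimes t}}$, we obtain
\begin{align*}
\ip{f}{\psi_D^{\otimes t}} = (\E_D \bm q_1)(\E_D \bm q_2) \dotsm (\E_D \bm q_t).
\end{align*}
By Eq.~\ref{eq:separate}, $\max_j \|\E_D \bm q_j\|_\op^2 \geq 3^{-2/t} \eta \geq \kappa/6$.

Define $\bm M_e = \bigoplus_{j=1}^t \bm M_{j,e}$ and $\bm q = \sum_e h_e \bm M_e = \bigoplus_j \bm q_j$. Then $\E_{D_0} \bm q = \bm 0$ and $\|\E_D \bm q\|_\op^2 \geq \kappa/6$. The matrix $\bm q$ is square because $s_0 = s_t$. Its dimension is at most $ts \leq 5t (2L/\kappa)^{2t} \leq (4L/\kappa)^{2t}$.

\paragraph{Step 3, The Noise Level:} Consider the map $\Phi(\bm Y) = \sum_e \bm M_e \bm Y \bm M_e^\UT$ on complex matrices. Its matrix is $\sum_e \bm M_e \otimes \bm M_e$. The map $\Phi^* \Phi$ preserves the semidefinite order, and by Eq.~\ref{eq:balance} it fixes the positive definite matrix $\bm \Lambda = \bigoplus_{j=1}^t \bm \Lambda_j$. Every Hermitian matrix lies between $-c\bm \Lambda$ and $c\bm \Lambda$ for some $c$, so its iterates under $\Phi^*\Phi$ are bounded. Hermitian matrices span all matrices, so $\Phi^*\Phi$ has spectral radius at most one. As $\Phi^*\Phi$ is self-adjoint, we conclude that $\|\sum_e \bm M_e \otimes \bm M_e\|_\op \leq 1$.

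Now fix $D \in \{D_0\} \cup \D$. An orthogonal change of the basis $(h_e)$ leaves $\sum_e \bm M_e \otimes \bm M_e$ unchanged. We may thus assume that the $h_e$ are uncorrelated under $D$. Their variances $c_e$ lie in $[0,L]$ by Eq.~\ref{eq:features}, and $\bm \Sigma_D(\bm q) = \sum_e c_e\, \bm M_e \otimes \bm M_e$. By Eq.~\ref{eq:trace},
\begin{align*}
\|\bm \Sigma_D(\bm q)\|_{S_{2p}} \leq L\, \Big\| \sum_e \bm M_e \otimes \bm M_e \Big\|_{S_{2p}} \quad \forall\, p \in \N.
\end{align*}
Letting $p \to \infty$ gives $\|\bm \Sigma_D(\bm q)\|_\op \leq L$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Take $\bm q$ from Proposition \ref{prop:linear} and the statistic $F$ of Eq.~\ref{eq:cycle}, with batch size $b = \lceil 120\, p L w^{1/p}/\kappa \rceil$. It uses $2pb \leq 242\, p^2 L w^{1/p}/\kappa$ samples and has degree $2p$. By Lemma \ref{lem:batch}, its width is at most $2w^2$.

The matrix $\bm \Sigma_D(\bm q)$ has dimension at most $w^2$, so $\|\bm \Sigma_D(\bm q)\|_{S_{2p}}/b \leq L w^{1/p}/b \leq \kappa/(120p)$. Put $a = \|\E_D \bm q\|_{S_{2p}}$. Eq.~\ref{eq:cycle} and the triangle inequality give
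\begin{align*}
\E_D F = a^{2p}, \qquad \E_D F^2 \leq \Big( a^2 + \frac{\kappa}{120p} \Big)^{2p}.
\end{align*}
Under $D_0$ we have $a = 0$, so every valid response is at most $\frac1{20} (\kappa/6)^p$. Under $D \in \D$ we have $a^2 \geq \kappa/6$, so $\Var_D F \leq (e^{1/10} - 1) a^{4p} \leq a^{4p}/9$. Every valid response is then at least $\frac23 (\kappa/6)^p$. Comparing the response with $\frac12 (\kappa/6)^p$ solves the testing problem. \qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:equiv}}

We first pass between statistical dimension and moments, as in \cite{BBHLS}.

\begin{lemma} \label{lem:moments}
Consider an $L$-regular problem, $n \geq 1$ and $t \in \N$.
\begin{enumerate}
\item If $\SDA(\mu,n) \geq (Ln)^t$, then $\|R\|_{\mu,2t} \leq 2/n$.
\item If $\SDA(n) = q < \infty$, then $\kappa_t \geq (2q)^{-2/t}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the event $|R| > 1/n$ has probability at most $(Ln)^{-2t}$. Since $|R| \leq L$, we get $\E R^{2t} \leq 2n^{-2t}$. For the second claim, H\"older's inequality gives $\E[\,|R| \mid A\,] \leq \P(A)^{-1/t} \|R\|_{\mu,t}$. A prior with $\|R\|_{\mu,t} \leq (2q)^{-2/t}/n$ would therefore have $\SDA(\mu,n) \geq 2q$, a contradiction.
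\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first claim, suppose that $\SDA(\mu,n) \geq q$, and let $t = \lfloor \log q/\log(Ln) \rfloor$. If $t = 0$, then $q \leq n^2$ and $n^{-2} q^{\epsilon/16} \leq 1$. Otherwise Lemma \ref{lem:moments} gives $\kappa_{2t} \leq 2/n$. For large $n$ we have $112L \leq n^{\epsilon/2}$ and $t \geq \log q/(2\log n) - 1$. By Theorem \ref{thm:lower},
\begin{align*}
\COST(n^{1-\epsilon}) \geq \frac{(112 L n^{-\epsilon})^{-t/4}}{36n} \geq \frac{n^{\epsilon t/8}}{36 n} \geq \frac{q^{\epsilon/16}}{n^2}.
\end{align*}
Now take the supremum over $\mu$ and $q$.

For the second claim, let $q = \SDA(n)$. Let $t$ be the least even integer that is at least $8\log(2q)/(\epsilon \log n)$. By Lemma \ref{lem:moments}, we may apply Theorem \ref{thm:upper} with $\kappa = n^{-1-\epsilon/4}$. For large $n$ we have $4L/\kappa \leq n^2$, and so
\begin{align*}
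\log w \leq 4t \log n \leq \frac{32}{\epsilon} \log(2q) + 8 \log n.
\end{align*}
The width is at most $2(2q)^{64/\epsilon} n^{16} \leq (nq)^{100/\epsilon}$. Take $p = \lceil \log w \rceil = O(n^{\epsilon/4}/\epsilon)$. The required sample size is $O(p^2 L/\kappa) = O(n^{1+7\epsilon/8}/\epsilon^2)$, which is at most $\lfloor n^{1+\epsilon} \rfloor$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The equivalence of (a) and (b) is Theorem \ref{thm:main}, applied with $n^{1+\epsilon'}$ in place of $n$ for suitable $\epsilon' > 0$.

Assume (a), with $\epsilon/4$ in place of $\epsilon$. Lemma \ref{lem:moments} gives a constant even $t$ with $\kappa_t \geq \kappa := n^{-1-\epsilon/2}$. In Theorem \ref{thm:upper} we then have $w = n^{O(1)}$, so a constant $p$ makes $w^{1/p} \leq n^{\epsilon/4}$. The resulting query has degree $2p$ and eventually needs at most $n^{1+\epsilon}$ samples. Its intervals of valid responses under $D_0$ and under each $D \in \D$ are disjoint, which is (c).

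Assume (c), with $N = \lfloor n^{1+\epsilon/2} \rfloor$ samples and degree less than a constant $t$. The last claim of Proposition \ref{prop:width}, with $P = D_0$ and $u = t$, gives $1 \leq 2(14 N \|R\|_{\mu,2t})^t$ for every prior. Thus $\|R\|_{\mu,2t} \geq 1/(28N)$, which eventually exceeds $2/n^{1+\epsilon}$. By Lemma \ref{lem:moments}, $\SDA(n^{1+\epsilon}) \leq (Ln^{1+\epsilon})^t$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thm:tpca}} \label{app:tpca}

Let $s_i = |\pi^{-1}(i)|$, so that $\sum_i s_i = k$. The constant $C_k$ may change from line to line.

\subsection{The Lower Bound}

The problem satisfies (R2) with $L = 3$. Let the $\bm v_i$ be independent and uniform on $\{\pm d^{-1/2}\}^d$. Khintchine's inequality gives $\|\ip{\bm v_i}{\bm v_i'}\|_r \leq \sqrt{r/d}$ for even $r$. Since $\ip{\bm V}{\bm V'} = \prod_i \ip{\bm v_i}{\bm v_i'}^{s_i}$,
\begin{align} \label{eq:overlap}
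\|R\|_{\mu,2j} \leq 2 \|\ip{\bm V}{\bm V'}\|_{2j} \leq 2 (2jk/d)^{k/2}.
\end{align}
Apply Theorem \ref{thm:lower} with $u = \lceil \log(144B) \rceil$ and $t = \lceil \log(144Bmn) \rceil$. Then $\theta \leq C_k\, n u\, t^{k/2-1} d^{-k/2}$. If the claimed bound on $n$ fails and $c_k$ is small enough, then $56L\theta \leq e^{-4}$. With probability at least
\begin{align*}
1 - 18B(e^{-2u} + n\sqrt m\, e^{-t}) \geq 3/4
\end{align*}
over the prior, the algorithm receives the same responses as under the null. So it cannot solve the testing problem.

If it solved the estimation problem, one fixed output would be within $1/4$ of $\bm V$ with probability at least $3/4$. Then $\ip{\bm V}{\bm V'} \geq 7/8$ with probability at least $9/16$. For large $d$, this contradicts Eq.~\ref{eq:overlap} with $j = 1$.

\subsection{Testing}

Let $\bm g_1, \dotsc, \bm g_K$ be independent $\mathcal{N}(\bm 0, \bm I_d)$ vectors, and let $\bm G = \bm g_{\pi(1)} \otimes \dotsb \otimes \bm g_{\pi(k)}$. Let $\hat{\bm T}_1, \dotsc, \hat{\bm T}_t$ be the averages of $t$ batches of size $b$. We query
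\begin{align*}
F = \E_{\bm G} \prod_{j=1}^t \ip{\bm G}{\hat{\bm T}_j} = \big\langle \E \bm G^{\otimes t}, \hat{\bm T}_1 \otimes \dotsb \otimes \hat{\bm T}_t \big\rangle.
\end{align*}
Lemma \ref{lem:batch}, with $\bm q_j(\bm T) = \bm I_{d^{k(j-1)}} \otimes \mathrm{vec}(\bm T)^\UT$, shows that $F$ has width at most $2d^{kt}$. Under the null its mean is zero. Under any alternative its mean is $\nu = \prod_i (s_i t - 1)!!$, and its second moment is $\E(\ip{\bm G}{\bm V}\ip{\bm G'}{\bm V} + \ip{\bm G}{\bm G'}/b)^t$. Hence
\begin{align*}
\Var_{\bm V} F = \sum_{j=1}^t \binom tj b^{-j} N_j, \qquad \Var_{\bm 0} F = b^{-t} N_t, \qquad N_j = \prod_{i=1}^K \E\big[ X^{s_i(t-j)} (X+Y)^{s_i j} \big].
\end{align*}
Here $X$ is a product of two independent standard Gaussians, $Y$ is the inner product of two independent $\mathcal{N}(\bm 0, \bm I_{d-1})$ vectors, and $X$ and $Y$ are independent. They arise by splitting $\ip{\bm g_i}{\bm g_i'}$ into its parts along $\bm v_i$ and orthogonal to $\bm v_i$.

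Fix $s = s_i$ and put $r = st$, which is even. Then
\begin{align*}
\E\big[ X^{s(t-j)} (X+Y)^{sj} \big] = \sum_{l \leq sj,\ l \text{ even}} \binom{sj}{l}\, \E X^{r-l}\, \E Y^l.
\end{align*}
All terms are nonnegative, so $\Var_{\bm 0} F \leq \Var_{\bm V} F$. We have $\E X^r = ((r-1)!!)^2$. The geometric mean of $1, 3, \dotsc, r-1$ is at least $((r/2)!)^{2/r} \geq r/(2e)$, and so is the geometric mean of the largest $l/2$ of these numbers. Thus $\E X^{r-l}/\E X^r \leq (2e/t)^l$. Also $\E Y^l \leq (l(d+l))^{l/2} \leq (C_k j d)^{l/2}$, since $l \leq kj \leq kd$.

Using $\nu^2 = \prod_i \E X^{s_i t}$, we get $N_j \leq \nu^2 (1 + C_k \sqrt{jd}/t)^{kj}$. Therefore
\begin{align*}
\frac{\Var_{\bm V} F}{\nu^2} \leq \sum_{j=1}^t \left[ \frac{et}{jb} \Big( 1 + \frac{C_k \sqrt{jd}}{t} \Big)^k \right]^j \leq \sum_{j \geq 1} \left[ \frac{C_k \big(t + (d/t)^{k/2}\big)}{b} \right]^j.
\end{align*}
The last step uses $(t/j)(jd/t^2)^{k/2} \leq (d/t)^{k/2}$ for $j \leq t$. If $b$ is a large enough multiple of $t + (d/t)^{k/2}$, the sum is at most $1/9$. The response is then at most $\nu/3$ under the null and at least $2\nu/3$ under every alternative. The procedure uses $tb$ samples, as claimed.

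\subsection{Estimation}

Let $\xi = 1/(4000k)$, $b = \lceil d^{k/2}/\xi \rceil$ and $p = \lceil \log_2 d \rceil$. Fix a mode of the tensor. Unfold the averages of $2(p+1)$ batches of size $b$ along this mode, into $d \times d^{k-1}$ matrices $\bm A_1, \bm A_2, \dotsc$. Each equals $\bm v \bm y^\UT$ plus independent $\mathcal{N}(0,1/b)$ entries, where $\bm v$ is the factor of $\bm V$ in this mode and $\|\bm y\| = 1$. Define
\begin{align*}
\bm Y_i = \bm A_1 \bm A_2^\UT \dotsm \bm A_{2i-1} \bm A_{2i}^\UT, \qquad \alpha_i = \E\|\bm Y_i \bm v\|^2, \qquad \tau_i = \E\|\bm Y_i\|^2,
\end{align*}
with $\bm Y_0 = \bm I_d$, so that $\alpha_0 = 1$ and $\tau_0 = d$. For $i \geq 1$ we have $\E \bm Y_i = \bm v \bm v^\UT$.

For a fixed matrix $\bm Y$,
\begin{align*}
\E\|\bm Y \bm A_j \bm y\|^2 = \|\bm Y \bm v\|^2 + \|\bm Y\|^2/b, \qquad \E\|\bm Y \bm A_j\|^2 = \|\bm Y \bm v\|^2 + d^{k-1}\|\bm Y\|^2/b.
\end{align*}
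The same identities hold for $\bm A_j^\UT$, with $\bm v$ and $\bm y$ exchanged and $d$ in place of $d^{k-1}$. Combining them gives
\begin{align*}
\alpha_{i+1} &= \Big( 1 + \frac1b \Big) \alpha_i + \Big( \frac1b + \frac{d^{k-1}}{b^2} \Big) \tau_i \leq \Big( 1 + \frac{\xi}{d} \Big) \alpha_i + \frac{2\xi}{d}\, \tau_i, \\
\tau_{i+1} &= \Big( 1 + \frac db \Big) \alpha_i + \Big( \frac1b + \frac{d^k}{b^2} \Big) \tau_i \leq (1 + \xi)\, \alpha_i + 2\xi \tau_i.
\end{align*}

We claim that $\alpha_i \leq 1 + 16\xi$ and $\tau_i \leq 2^{-i} d + 5$ for $i \leq p$. Suppose that this holds up to index $i < p$. The second inequality gives the bound on $\tau_{i+1}$. The first gives $\alpha_{l+1} - \alpha_l \leq 12\xi/d + 2^{1-l}\xi$ for $l \leq i$. These increments sum to at most $16\xi$, because $p \leq d$. This proves the claim. In particular $\tau_p \leq 6$, and one more step gives
\begin{align*}
\E\|\bm Y_{p+1} - \bm v \bm v^\UT\|^2 = \tau_{p+1} - 1 \leq (1+\xi)(1+16\xi) + 12\xi - 1 \leq 30\xi.
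\end{align*}

Query the $d^2$ entries of $\bm Y_{p+1}$. Each has width at most $2d^{k-1}$ by Lemma \ref{lem:batch}. The squared error of each response is at most the variance of that entry. So the responses form a matrix within $\sqrt{30\xi}$ of $\bm v \bm v^\UT$ in Frobenius norm. Its best rank-one approximation is within $2\sqrt{30\xi}$ of $\bm v \bm v^\UT$. Hence its top left singular vector $\hat{\bm v}$ satisfies $\ip{\hat{\bm v}}{\bm v}^2 \geq 1 - 120\xi$.

Do this for all $k$ modes, and let $\hat{\bm V}$ be the tensor product of the resulting unit vectors. Then $\ip{\hat{\bm V}}{\bm V}^2 \geq 1 - 120k\xi = 0.97$. A final query, the sample mean of $\ip{\hat{\bm V}}{\bm T}$, has standard deviation $n^{-1/2} < 0.97$ and so reveals the sign of $\ip{\hat{\bm V}}{\bm V}$. With this sign, $\|\pm\hat{\bm V} - \bm V\|^2 \leq 0.06 < 1/16$. The procedure makes $kd^2 + 1$ queries and needs $2(p+1)b \leq C_k d^{k/2} \log d$ samples. \qed

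\end{document}
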